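# Diversity-Fair Online Selection in Random Order

Claude

*Autonomous unpublished manuscript*

**Abstract.** A recruiter who accepts or rejects candidates on arrival may want at most $K$ selections to represent $d$ overlapping groups. For adversarial arrivals, Hu, Li, and Wu showed that the optimal competitive ratio for ex ante max-min fairness is $\Theta(1/d)$, and that exact knowledge of each group's size raises it to $\Theta(d^{-1/2})$. We determine the optimal ratios when an arbitrary pool arrives in uniformly random order. They are $\Theta(d^{-1/3})$ without advice and $\Theta(d^{-1/4})$ with exact marginal advice. If the offline optimum gives every group a fixed number $v$ of representatives, they become $\Theta(d^{-1/(v+2)})$ and $\Theta(d^{-1/(v+3)})$. For arbitrary nonnegative attributes, the optimal ratio is $\Theta(d^{-1/2})$. For generalized means $M_p$, random order moves the onset of polynomial loss from $p=0$ to the harmonic mean $p=-1$, and we find the tight rates for every $p<-1$. We also remove the polylogarithmic gap for negative means under adversarial arrivals, answering a question of Hu, Li, and Wu.

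## 1. Introduction

Survey panels and committees are often recruited one volunteer at a time. Each volunteer belongs to several groups, and the recruiter wants to serve all groups within a fixed headcount. The difficulty is to recognize which groups need a dedicated seat and which will be covered later by candidates chosen for other reasons.

Hu et al. (2025) formalize this task as *diversity-fair online selection*. In their model an adversary orders the candidates, and the decision maker (DM) knows how many candidates have each attribute. This advice improves the max-min ratio from $\Theta(1/d)$ to $\Theta(1/\sqrt d)$. They also show that any multiplicative error in the counts erases the improvement.

The classical alternative to advice is the secretary model. The pool remains arbitrary, but it arrives in random order, so the DM can learn from early arrivals. Existing methods give near-optimal guarantees here once every group's optimal utility exceeds one candidate's contribution by a factor of order $\log d$. Their additive losses can exceed the entire optimum when some groups are scarce. We therefore ask: *How much diversity can be guaranteed by learning from a randomly ordered pool, and what does marginal advice add?*

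We keep the objective and benchmark of Hu et al. Each dimension is evaluated by its expected utility $U_k$, where the expectation now includes the arrival order. A generalized mean $M_p(U)$ is compared with the offline optimum. As is usual in secretary problems, the DM knows the number of candidates. The hard families of Hu et al. have a fixed number of candidates, so their impossibility results hold with this knowledge as well.

### Results.

*Max-min fairness.* The optimal ratio is $\Theta(d^{-1/3})$ without advice and $\Theta(d^{-1/4})$ with advice (Theorems 1 and 2). Thus random order alone is worth more than exact advice alone. The guarantees hold for all capacities and dimension coefficients, with no assumption on the size of the optimum.

If the optimum gives each dimension at least $v$ representatives, the exponents become $1/(v+2)$ and $1/(v+3)$. In this sense, exact advice is worth one more representative per dimension. For attributes in $\{0\}\cup[1,\kappa]$, we obtain the tight dependence on $d$ and $\kappa$ for all $\kappa$ (Theorem 3).

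*Generalized means.* Under adversarial arrivals, every negative mean incurs a polynomial loss. Under random order, the loss is at most logarithmic for $p\ge-1$ and polynomial for $p<-1$ (Theorems 4 and 6). The tools behind this result also settle the adversarial rates up to constants (Theorem 5).

**Table 1.** Optimal competitive ratios for binary attributes. Unless marked $O$ or $\Omega$, entries are tight up to factors depending only on $q$.

| Objective | Adversarial, no advice | Adversarial, advice | Random, no advice | Random, advice |
|---|---|---|---|---|
| $0\le p\le1$ | $O(1/\log d)$ † | $1/\log d$ † | $1$ | $1$ |
| $p=-q$, $0<q\le1$ | $d^{-q/(q+1)}$ | $d^{-q/(2q+1)}$ ‡ | $\Omega(1/\log d)$ | $\Omega(1/\log d)$ |
| $p=-q$, $q>1$ | $d^{-q/(q+1)}$ | $d^{-q/(2q+1)}$ ‡ | $d^{-(q-1)/(3q+3)}$ | $d^{-(q-1)/(4q+2)}$ |
| $p=-\infty$ | $d^{-1}$ † | $d^{-1/2}$ † | $d^{-1/3}$ | $d^{-1/4}$ |

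† From Hu et al. (2025), building on Banerjee et al. (2022) for $p\ge0$. ‡ Hu et al. prove the impossibility bound and match it up to polylogarithmic factors.

### Technical contributions.

Our policies rest on two facts. First, random order simulates limited recall. After seeing a $1-\varepsilon$ fraction of the pool, the DM can in effect give each past candidate a selection probability of order $\varepsilon$.

Second, repairing an optimal solution after deleting the unseen candidates usually costs only $O(\varepsilon^2Kd)$. About $\varepsilon d$ dimensions are damaged, and none loses more than the deleted mass, which is about $\varepsilon K$. The repaired solution, scaled by $\varepsilon$, fits within the capacity when $\varepsilon^3d$ is a small constant. Advice makes the repair cheaper and replaces the cube by a fourth power.

One family of instances gives all the matching random-order impossibility bounds. It keeps the scarce groups hidden among many others until the last broadly useful candidate has arrived.

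*Organization of the paper.* Section 2 discusses earlier work. Section 3 gives the model, the max-min impossibility result, and the recall reduction. Sections 4 and 5 treat max-min fairness and generalized means, and Section 6 concludes. The electronic companion contains the remaining proofs.

## 2. Literature Review

**Fairness and diversity in selection and allocation.** Correa et al. (2021) study group-fair selection of one candidate. Do et al. (2021) consider representation targets for a committee drawn from a stream of volunteers. Do et al. (2022) and Papasotiropoulos and Pishbin (2026) examine proportionality axioms for online committees. Dütting et al. (2026) study ex ante and ex post generalized means in a prophet model in which each arrival benefits one agent. In our setting the pool is arbitrary and one selection can benefit many dimensions.

**Online algorithms with advice.** The closest work is Hu et al. (2025). We use their model and adapt two of their subroutines, controlled greedy and minimalist protection. We also follow their practice of giving geometric budgets to parallel guesses. The threshold certificate in Lemma 5 follows Banerjee et al. (2022). Combining greedy allocation with help for poorly served agents also appears in work on private goods (Barman et al. 2022, Huang et al. 2025).

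**Online selection and related algorithmic techniques.** Agrawal and Devanur (2015), Gupta and Molinaro (2016), and Hajiaghayi et al. (2022) obtain near-optimal random-order guarantees for concave, packing-covering, and max-min problems when single arrivals are small relative to the optimum or the constraints. Kesselheim et al. (2014) solve the offline problem on the observed set and act on its newest member. Lemma 1 builds on their symmetry argument. In random-order set cover (Gupta et al. 2021), the elements arrive online. Here the sets arrive, as in semi-streaming set cover (Emek and Rosén 2016).

## 3. Model and Preliminaries

### 3.1. Problem Formulation

An instance has an integer capacity $K\ge1$, coefficients $c_k>0$ for $k\in[d]$, and profiles $t_i\in\{0,1\}^d$ for $i\in[n]$. The DM knows $d$, $n$, $K$, and the coefficients. It sees each profile on arrival, decides irrevocably, and may never select more than $K$ candidates. For $x\in\mathbb R_+^n$ and $S\subseteq[n]$, write
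$$|x|=\sum_i x_i,\qquad u_k(x)=\sum_i x_it_{ik},\qquad \phi_k(S)=\sum_{i\in S}t_{ik}.$$
Let $x_S$ equal $x$ on $S$ and zero elsewhere. *Advice* means that the DM also knows $\phi_k=\phi_k([n])$ for every $k$.

If a policy selects each candidate $i$ with overall probability $x_i$, its utilities are $U_k=c_ku_k(x)$. Its value is $M_p(U)=(d^{-1}\sum_kU_k^p)^{1/p}$, read as the geometric mean at $p=0$ and the minimum at $p=-\infty$.

Call $x$ *feasible* if $x\in[0,1]^n$ and $|x|\le K$. The benchmark $\mathrm{OPT}$ is the largest value of a feasible vector. We assume $\mathrm{OPT}>0$, fix an optimizer $x^*$, and put $u_k^*=u_k(x^*)$. The competitive ratio is the infimum of the policy's value divided by $\mathrm{OPT}$ over instances with $d$ dimensions.

We represent random order by independent uniform arrival times in $[0,1]$. The DM can generate these by sorting $n$ uniform variables. Let $S_\varepsilon$ be the set of candidates who arrive by time $1-\varepsilon$. The DM also attaches an independent random label to each candidate. We condition on the labels, which provide a tie-breaking order independent of the arrival times.

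For an integer $v\ge1$, call a max-min instance *$v$-represented* if $x^*$ can be chosen so that $x_i^*t_{ik}\le u_k^*/v$ for all $i$ and $k$. Every instance is $1$-represented. A binary instance is $v$-represented whenever $u_k^*\ge v$ for all $k$.

### 3.2. The Limits of Random Order and Marginal Information

**Theorem 1.** *Fix $v\ge1$. For max-min fairness in random order, every policy has ratio $O_v(d^{-1/(v+2)})$ without advice and $O_v(d^{-1/(v+3)})$ with advice. This holds even on binary instances with unit coefficients and $\mathrm{OPT}\ge v$.*

The proof is in Section EC.1.

### 3.3. Reduction to a Fractional Algorithm with Recall

A feasible vector produced online can be rounded without loss by systematic sampling (Madow 1949). Draw $z$ uniformly from $[0,1)$ and, as candidates arrive, lay out consecutive half-open intervals of lengths $x_i$. Select a candidate if its interval meets $z+\mathbb Z$. This selects at most $K$ candidates and preserves the marginals.

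A *recall algorithm* has finitely many checkpoints $\varepsilon\in\{1/2,1/4,\ldots\}$. At each, it applies a rule $y^\varepsilon$ to $S_\varepsilon$, where
$$y^\varepsilon(S)\in[0,\varepsilon]^S,\qquad |y^\varepsilon(S)|\le B_\varepsilon\qquad\text{for every }S\subseteq[n].$$
The rule may use the profiles and labels in $S$ and all advance information, but not the arrival times. The algorithm may also produce an ordinary online vector $x^0\in[0,1]^n$ that always satisfies $|x^0|\le B_0$. Its *budget* is $B_0+\sum_\varepsilon B_\varepsilon$, and its *virtual allocation* is $\tilde x=x^0+\sum_\varepsilon y^\varepsilon(S_\varepsilon)$.

**Lemma 1 (Simulating Recall).** *Given a recall algorithm with budget at most $CK$, where $C\ge1$, some feasible random-order policy selects each candidate $i$ with probability at least $\mathbb E[\tilde x_i]/(16C)$.*

*Proof.* Checkpoint $\varepsilon$ owns the window $(1-\varepsilon,1-\varepsilon/2]$. These windows are disjoint. Suppose $i$ arrives at time $s$ in this window. Form $S'$ by keeping each earlier candidate independently with probability $(1-\varepsilon)/s$, and give $i$ the tentative mass
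$$X_i=y_i^\varepsilon(S'\cup\{i\})/\varepsilon\le1.$$
Outside the windows, set $X_i=0$. Every other candidate lies in $S'$ independently with probability $1-\varepsilon$. Hence
$$\mathbb E X_i=\tfrac12\sum_\varepsilon\mathbb E\big[y_i^\varepsilon(S_\varepsilon)\mid i\in S_\varepsilon\big]\ge\tfrac12\sum_\varepsilon\mathbb E\,y_i^\varepsilon(S_\varepsilon).$$

Now condition on $s$, on the set $P$ of earlier candidates, and on $S'$. This fixes $X_i$, while the arrival times in $P$ remain independent and uniform on $[0,s]$. Take any checkpoint $\varepsilon$ with $1-\varepsilon<s$. Let $\pi=(1-\varepsilon)/s$, and let $P'$ contain each member of $P$ independently with probability $\pi$.

A candidate $j\in P$ falls in the window of $\varepsilon$ with probability at most $\varepsilon/(2s)$. Given its time in that window, its subsample contains each other member of $P$ independently with probability $\pi$. The expected tentative mass that $P$ receives in this window is therefore at most
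$$\frac1{2s}\sum_{j\in P}\mathbb E\big[y_j^\varepsilon(P')\mid j\in P'\big]=\frac{\mathbb E|y^\varepsilon(P')|}{2s\pi}\le\frac{B_\varepsilon}{2(1-\varepsilon)}\le B_\varepsilon.$$

Set $X_i'=X_i$ if the tentative masses before $i$ total at most $2CK$, and set $X_i'=0$ otherwise. The conditional Markov inequality gives $\mathbb EX_i'\ge\mathbb EX_i/2$. In every realization, $|X'|\le2CK+1\le3CK$. Thus $(x^0+X')/(4C)$ is feasible and computed online, and rounding it proves the lemma. ∎

## 4. Max-Min Fairness in Random Order

In this section we allow $t_{ik}\in\{0\}\cup[1,\kappa]$ for a known $\kappa$. Binary attributes correspond to $\kappa=1$.

### 4.1. Online Fractional Algorithm

The algorithm takes an integer $v\ge1$ and has one checkpoint. Let $\varepsilon$ be the largest power of two not exceeding $\frac18(\kappa d)^{-1/(v+2)}$ without advice, or $\frac18(\kappa d)^{-1/(v+3)}$ with advice. Put $S=S_\varepsilon$ and define the repair allowance
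$$\sigma=32(2\varepsilon)^{v+1}\kappa dK.$$

*Without advice.* Maximize $\Gamma\in[0,\kappa K\min_kc_k]$ subject to
$$x\in[0,1]^S,\qquad |x|\le K+\sigma,\qquad u_k(x)\ge\min\{\Gamma/c_k,\ \phi_k(S)\}\quad\text{for all }k.\tag{1}$$
Recall $\varepsilon x$.

*With advice.* Maximize $\Gamma\ge0$ subject to
$$x\in[0,1]^S,\qquad |x|\le K,\qquad \sum_k\big(\Gamma/c_k-u_k(x)\big)^+\le\sigma.\tag{2}$$
Let $r_k=(\Gamma/c_k-u_k(x))^+$. Run the algorithm of Lemma 3 below with demands $r$, feeding it first $S$ in label order and then the remaining arrivals. If its output is $x'$, use the virtual allocation $\varepsilon(x+x')/2$. The part on $S$ is recalled, and the rest is allocated online.

### 4.2. Performance Analysis

#### 4.2.1. Technical lemmas.

The first two lemmas adapt the subroutines of Hu et al. (2025) to general demands. They hold for every arrival order.

**Lemma 2 (Minimalist Protection).** *Let $g\in[0,1]^n$ be produced online, and let floors $f_k\ge0$ and a budget $B$ be given. With advice, one can produce $x\in[0,1]^n$ online such that $x\ge g$ and $|x|\le|g|+B$. If $\sum_k(f_k-u_k(g))^+\le B$, then also $u_k(x)\ge\min\{f_k,\phi_k\}$ for every $k$.*

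*Proof.* Replace $f_k$ by $\min\{f_k,\phi_k\}$, and index candidates by arrival. The advice determines
$$P_{ik}=\sum_{j\le i}g_jt_{jk}+\sum_{j>i}t_{jk}$$
at step $i$. This quantity falls from $\phi_k$ to $u_k(g)$ in decrements $(1-g_i)t_{ik}$. Define $z_{ik}\in[0,1-g_i]$ by
$$z_{ik}t_{ik}=(f_k-P_{ik})^+-(f_k-P_{i-1,k})^+,$$
with $z_{ik}=0$ when $t_{ik}=0$. Positive attributes are at least one, so
$$\sum_iz_{ik}\le\sum_iz_{ik}t_{ik}=(f_k-u_k(g))^+.$$
Add $\max_kz_{ik}$ to $g_i$, stopping when the additions total $B$. Under the stated condition, no addition is cut short. ∎

**Lemma 3 (Online Covering).** *Let $r\in\mathbb R_+^d$ satisfy $\sum_kr_k\le\sigma$. With advice, a deterministic online algorithm produces $x'\in[0,1]^n$ with $|x'|\le7\sqrt{\sigma K}$ and the following property. If $\tau\in(0,1]$ and $\tau r_k\le u_k^*$ for all $k$, then $u_k(x')\ge\tau r_k/2$ for all $k$.*

*Proof.* For $j=0,\ldots,\lceil\log_2(1+\sigma)\rceil$, agent $j$ has floors $f=2^{-j}r$ and budget $B_j=\sqrt{2^{-j}\sigma K}$. It raises $g_i$ from zero while $g_i<1$ and
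$$\sum_{k:\,u_k(g)<f_k}t_{ik}>B_j/K.$$
During this increase, $\sum_k\min\{u_k(g),f_k\}$ grows at rate above $B_j/K$. This sum never exceeds $2^{-j}\sigma$, so $|g|\le B_j$. The agent also applies Lemma 2 with budget $B_j$. Let $x'$ be the coordinatewise maximum of the agents' outputs. Then $|x'|\le2\sum_jB_j\le7\sqrt{\sigma K}$.

Let $j$ be the first index whose floors are met by some feasible vector $z$. It exists because the last agent's floors total at most one and every dimension has a candidate. By minimality, $2^{-j}\ge\tau/2$.

Let $Q$ be the set of dimensions that finish with $u_k(g)<f_k$ for this agent. If $g_i<1$, the stopping rule gives $\sum_{k\in Q}t_{ik}\le B_j/K$. Therefore
$$\sum_{k\in Q}(f_k-u_k(g))\le\sum_i(z_i-g_i)^+\sum_{k\in Q}t_{ik}\le B_j.$$
By Lemma 2, agent $j$ meets all its floors. ∎

The next lemma bounds the effect of deleting the unseen candidates. For any $\varepsilon\in(0,1/2]$, let $S=S_\varepsilon$. Define the deleted mass, the set of *damaged* dimensions, and a good event by
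$$X=|x^*|-|x_S^*|,\qquad D=\Big\{k:u_k(x_S^*)<\frac{u_k^*}{4v}\Big\},\qquad \mathcal E=\big\{X\le8\varepsilon K,\ |D|\le8(2\varepsilon)^vd\big\}.$$

**Lemma 4 (Cost of Random Deletion).** *Suppose $x_i^*t_{ik}\le u_k^*/v$ for all $i,k$. Then $\Pr[k\in D]\le(2\varepsilon)^v$ for each $k$, and $\Pr[\mathcal E]\ge3/4$. On $\mathcal E$,*
$$\sum_k\Big(\frac{u_k^*}{4v}-u_k(x_S^*)\Big)^+\le32(2\varepsilon)^{v+1}\kappa dK.$$

*Proof.* Fix $k$. From the terms $x_i^*t_{ik}$, form $v$ disjoint bundles, each with sum in $[u_k^*/(2v),\,u_k^*/v]$. To form a bundle, take one term of size at least $u_k^*/(2v)$ if one remains. Otherwise, add terms until that size is reached. At least $u_k^*/v$ remains before each of these $v$ steps.

If $k$ is damaged, every bundle has lost more than half its sum. By Markov's inequality, each does so with probability at most $2\varepsilon$, and these events are independent. Hence $\Pr[k\in D]\le(2\varepsilon)^v$.

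Since $\mathbb EX\le\varepsilon K$, two more applications of Markov's inequality give $\Pr[\mathcal E]\ge3/4$. Finally, only damaged dimensions contribute to the displayed sum, and each contributes at most $u_k^*-u_k(x_S^*)\le\kappa X$. The sum is thus at most $\kappa X|D|$. ∎

#### 4.2.2. Main result.

**Theorem 2.** *On $v$-represented instances in random order, the policies of Section 4.1 have max-min ratio*
$$\Omega\big(v^{-1}(\kappa d)^{-1/(v+2)}\big)\ \text{ without advice},\qquad \Omega\big(v^{-1}(\kappa d)^{-1/(v+3)}\big)\ \text{ with advice},$$
*with absolute constants. In particular, over all binary instances the optimal ratios are $\Theta(d^{-1/3})$ and $\Theta(d^{-1/4})$.*

*Proof.* Put $\Gamma_0=\mathrm{OPT}/(4v)$, so that $\Gamma_0/c_k\le u_k^*/(4v)$ for all $k$.

**Case 1: No advice.** We have $\varepsilon\sigma=16(2\varepsilon)^{v+2}\kappa dK\le K/4$, so the budget $\varepsilon(K+\sigma)$ is at most $K$.

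On $\mathcal E$, start from $x_S^*$. For each $k$ in turn, raise coordinates $i\in S$ with $t_{ik}>0$ until $u_k$ is at least $\min\{u_k^*/(4v),\phi_k(S)\}$. Each unit of utility costs at most one unit of mass, so Lemma 4 bounds the added mass by $\sigma$. The optimum of (1) therefore has $\Gamma\ge\Gamma_0$.

Fix $k$. With probability at least $3/4-(2\varepsilon)^v\ge1/2$, the event $\mathcal E$ holds and $k$ is undamaged. In that case $\phi_k(S)\ge\Gamma_0/c_k$, and hence $c_ku_k(x)\ge\Gamma_0$. The expected virtual utility of $k$ is at least $\varepsilon\Gamma_0/2$.

**Case 2: Advice.** Now $\varepsilon^2\sigma=8(2\varepsilon)^{v+3}\kappa dK\le K/32$. It follows that
$$\tfrac\varepsilon2\big(K+7\sqrt{\sigma K}\big)\le K.$$
The recalled and online parts each have mass at most $K$, and the recalled part depends only on $S$.

On $\mathcal E$, Lemma 4 shows that $(x_S^*,\Gamma_0)$ satisfies (2). Thus $\tau=\Gamma_0/\Gamma\le1$ and $\tau r_k\le\Gamma_0/c_k\le u_k^*$. By Lemma 3, every $k$ satisfies
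$$u_k(x+x')\ge\frac\tau2\big(u_k(x)+r_k\big)\ge\frac{\Gamma_0}{2c_k}.$$
Every expected virtual utility is therefore at least $3\varepsilon\Gamma_0/16$.

Lemma 1 gives the guarantees in both cases. Taking $v=\kappa=1$ and using Theorem 1 gives the last assertion. ∎

The DM need not know $v$. Running the policy with parameter $v$ with probability $2^{-v}$ attains the optimal order for every fixed $v$ simultaneously.

### 4.3. Extension to Nonbinary Attributes

Theorem 2 weakens as $\kappa$ grows, but a second policy limits the loss.

**Theorem 3.** *For attributes in $\{0\}\cup[1,\kappa]$, the optimal random-order max-min ratio is*
$$\Theta\big(\max\{(\kappa d)^{-1/3},d^{-1/2}\}\big)\ \text{ without advice},\qquad \Theta\big(\max\{(\kappa d)^{-1/4},d^{-1/2}\}\big)\ \text{ with advice}.$$
*For arbitrary nonnegative attributes, it is $\Theta(d^{-1/2})$ in both cases.*

The proof is in Section EC.2. For comparison, the adversarial ratio is $O(1/d)$ once $\kappa\ge d$, even with advice (Hu et al. 2025).

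## 5. Extension to Generalized-Mean Objectives

We return to binary attributes.

### 5.1. Nonnegative Means: $0\le p\le1$

For these objectives, optimizing over half of the pool suffices. Section EC.3 gives the short proof.

**Proposition 1.** *For every $p\in[0,1]$, some random-order policy without advice has ratio at least $1/128$.*

### 5.2. Negative Means: $-\infty<p<0$

Fix $p=-q$ with $q>0$. The symbols $\lesssim$ and $\asymp$ hide factors that depend only on $q$. Define
$$w_k=c_k^{-q},\qquad w(R)=\sum_{k\in R}w_k,\qquad F^*=\sum_kw_k(u_k^*)^{-q}.$$
An allocation $x$ attains value $\mathrm{OPT}/\alpha$ or more exactly when $\sum_kw_ku_k(x)^{-q}\le\alpha^qF^*$.

#### 5.2.1. Impossibility result.

**Theorem 4.** *For $q>1$, every random-order policy has ratio $O_q(d^{-(q-1)/(3q+3)})$ without advice and $O_q(d^{-(q-1)/(4q+2)})$ with advice. For $q>0$, every policy without advice has ratio $O_q(d^{-q/(q+1)})$ under adversarial arrivals.*

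The proof is in Section EC.1.

#### 5.2.2. Our policy for adversarial arrivals.

The random-order policy needs two subroutines that work in any order. The second also settles the adversarial problem.

**Lemma 5 (Greedy with Floors).** *Let $R\subseteq[d]$, let $f_k>0$ for $k\in R$, and let $\beta\in(0,1]$. Put $A=\sum_{k\in R}w_kf_k^{-q}$. A deterministic online algorithm without advice produces $g\in[0,1]^n$ with $|g|\le\beta K$ and*
$$\Lambda:=\sum_{k\in R}w_k\max\{u_k(g),f_k\}^{-q}\lesssim F^*+(A/\beta)^{q/(q+1)}(F^*)^{1/(q+1)}.$$

*Proof.* Let $P_k=f_k+u_k(g)$, and define
$$\Phi=\sum_{k\in R}w_kP_k^{-q},\qquad s_i=\sum_{k\in R}t_{ik}w_kP_k^{-q-1},\qquad \theta=\frac{A}{q\beta K}.$$
Raise $g_i$ from zero while $g_i<1$ and $s_i>\theta$. The potential $\Phi$ starts at $A$ and falls at rate $qs_i>q\theta$, so $|g|\le\beta K$.

At the end, $s_i\le\theta$ whenever $g_i<1$, because scores only decrease. Using final values,
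$$\sum_{k\in R}w_ku_k^*P_k^{-q-1}=\sum_ix_i^*s_i\le\theta K+\sum_ig_is_i\le\theta K+\Phi.$$
Hölder's inequality gives $\Phi\le(\theta K+\Phi)^{q/(q+1)}(F^*)^{1/(q+1)}$. If $\Phi\ge\theta K$, then $\Phi\le2^qF^*$. Otherwise, $\Phi\le(2\theta K)^{q/(q+1)}(F^*)^{1/(q+1)}$. Finally, $\Lambda\le2^q\Phi$. ∎

Set $\rho=q+1$ without advice and $\rho=2q+1$ with advice.

**Lemma 6.** *Given $R\subseteq[d]$ and $\alpha\ge1$, a deterministic online algorithm produces $x\in[0,1]^n$ with $|x|\lesssim K$ such that*
$$|R|^qw(R)\le\alpha^\rho K^qF^*\quad\Longrightarrow\quad\sum_{k\in R}w_ku_k(x)^{-q}\lesssim\alpha^qF^*.$$

*Proof.* Assume $R\ne\emptyset$. Let $H=\sum_{k\in R}w_k^{1/(q+1)}$ and $G=H^{q+1}/K^q$. The budget bounds below hold unconditionally. For the utility bound, the hypothesis and Hölder's inequality give $G\le\alpha^\rho F^*$.

For $Z>0$, use the floors $f_k=Zw_k^{1/(q+1)}/H$. They satisfy
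$$\sum_{k\in R}f_k=Z,\qquad A=G(K/Z)^q,\qquad f_k=(Z/A)\,w_kf_k^{-q}.\tag{3}$$
It suffices to obtain $\Lambda\lesssim\alpha^qF^*$ from Lemma 5 and, in addition, to give each $k\in R$ coverage at least $\min\{f_k,\phi_k\}$. The required sum is then at most $\Lambda+\sum_kw_k\phi_k^{-q}\le\Lambda+F^*$.

**Case 1: No advice.** Take $Z=K$ and $\beta=1$. Then $A\le\alpha^{q+1}F^*$, so $\Lambda\lesssim\alpha^qF^*$. For each $k\in R$, also assign mass to the first candidates with attribute $k$, at most one unit each, until the total reaches $f_k$. The coordinatewise maximum of all these vectors has mass at most $2K$.

**Case 2: Advice.** Agent $j\ge0$ takes $\beta=2^{-j}$ and $Z=\alpha\beta^2K$. It runs Lemma 5 and applies Lemma 2 with budget $C_q\beta K$, for a sufficiently large constant $C_q$. The coordinatewise maximum over agents has mass $\lesssim K$.

Since $G\le\alpha^{2q+1}F^*$, some agent satisfies
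$$2^{-(2q+1)}F^*<G/(\alpha\beta)^{2q+1}\le F^*.$$
Only finitely many agents are needed, because $F^*\le d^qw([d])$. For this agent, (3) gives $A\asymp\alpha^{q+1}\beta F^*$, and hence $\Lambda\lesssim\alpha^qF^*$. By the last identity in (3), its total shortfall is at most
$$\sum_{k\in R:\,u_k(g)<f_k}f_k\le\frac ZA\Lambda\lesssim\beta K.$$
Its protection budget therefore suffices. ∎

**Theorem 5.** *For every $q>0$, the optimal adversarial ratio for $M_{-q}$ is $\Theta_q(d^{-q/(q+1)})$ without advice and $\Theta_q(d^{-q/(2q+1)})$ with advice.*

*Proof.* Since $u_k^*\le K$, we have $w([d])\le K^qF^*$. Apply Lemma 6 with $R=[d]$ and $\alpha=d^{q/\rho}$, scale the output by a constant, and round it. This policy does not use $n$. The matching bound without advice is in Theorem 4. With advice, Hu et al. (2025, Section 5.2.1) prove that every policy has ratio $O_q(d^{-q/(2q+1)})$. ∎

#### 5.2.3. Our policy for random order.

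Let $N=8+\lceil\log_2d\rceil$. The *levels* are the powers of two in $(K/(2d),K]$, and there are at most $N$ of them. A vector $y$ *serves* dimension $k$ at level $\delta$ if $u_k(y)\ge\delta$. The policy has three components.

*Set-aside.* For each $k$, assign mass to the first candidates with attribute $k$, at most one unit each, until the total reaches $K/d$.

*Fitting.* Level $\delta$ uses the checkpoint $\varepsilon=\min\{2\delta,1/8\}$. With $S=S_\varepsilon$, solve
$$\min\ \sum_kw_k\Big(1-\xi_k-\frac{u_k(y)}{2\delta}\Big)^+\quad\text{s.t.}\quad y\in[0,\varepsilon]^S,\ \ |y|\le\frac KN,\ \ \xi\in[0,1]^d,\ \ \sum_k\xi_k\le\mu.\tag{4}$$
Do so once with $\mu=0$ and once with $\mu=16\varepsilon d$, and recall both vectors $y$. The variables $\xi_k$ let the second solution exempt a few dimensions. Let $R$ consist of the dimensions that neither vector serves and that have $\xi_k\ge1/4$ in the second solution.

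*Completion.* This component is used only if $q>1$ and $\delta\le1/16$. Let $\alpha=d^{(q-1)/(3q+3)}$ without advice and $\alpha=d^{(q-1)/(4q+2)}$ with advice. Put $\delta_0=\alpha^{-(q+1)/(q-1)}$. In both cases,
$$\delta_0^{1-q}=\alpha^{q+1},\qquad \delta_0^{2q+1}d^q=\alpha^\rho.\tag{5}$$
Let $\zeta=\min\{\delta/\delta_0,\delta_0/\delta\}$. Feed $S$ in label order, followed by the later arrivals, to one of the following subroutines on $R$.

- If $\delta\ge\delta_0$, use Lemma 5 with all floors equal to $\delta$ and $\beta=\zeta^{(q-1)/2}$.
- If $\delta<\delta_0$, use Lemma 6 with parameter $C_q(1+\zeta\alpha)$ for a sufficiently large $C_q$. Multiply its output by $\beta=\max\{\sqrt\zeta,1/N\}$.

Cap each coordinate of the result at $\delta$. Because attributes are binary, this does not change which dimensions are served. Recall the part on $S$ and allocate the rest online.

Vectors recalled at the same checkpoint are combined by coordinatewise maximum, as are all online vectors.

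**Theorem 6.** *This policy has ratio $\Omega_q(1/\log(2d))$ for $0<q\le1$. For $q>1$, its ratio is $\Omega_q(d^{-(q-1)/(3q+3)})$ without advice and $\Omega_q(d^{-(q-1)/(4q+2)})$ with advice.*

*Proof.* The set-aside has budget $K$, and the fits have total budget at most $2K$. The values of $\zeta$ decay geometrically on both sides of $\delta_0$, so $\sum_\delta\beta\lesssim1$. The total budget is therefore $\lesssim K$. By Lemma 1, it suffices to analyze $\bar u_k=\mathbb E\,u_k(\tilde x)$.

**Step 1: Bound the weight of damaged dimensions.** Fix a level and use the notation of Lemma 4 with $v=1$. We claim that
$$\Pr[k\in D]\lesssim\varepsilon(u_k^*)^{-q}.$$
For $u_k^*\le2$, this follows from $\Pr[k\in D]\le2\varepsilon$. For $u_k^*>2$, the coverage lost by $k$ is a sum of independent $[0,1]$ variables with mean $\varepsilon u_k^*$. The Chernoff bound and $\varepsilon\le1/8$ give
$$\Pr[k\in D]\le(2e\varepsilon)^{u_k^*/2}\le2e\varepsilon\,(e/4)^{u_k^*/2-1},$$
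which proves the claim. Hence $\mathbb E\,w(D)\lesssim\varepsilon F^*$.

On $\mathcal E$, each damaged dimension has $u_k^*\le\frac43X\le11\varepsilon K$. Dimensions with $u_k^*\le11\varepsilon K$ have total weight at most $(11\varepsilon K)^qF^*$. Thus also $\mathbb E[w(D)\mathbf 1_{\mathcal E}]\le2\varepsilon(11\varepsilon K)^qF^*$. By Markov's inequality, there is an event $\mathcal E_\delta$ of probability at least $1/2$ on which
$$|D|\le16\varepsilon d,\qquad w(D)\lesssim\varepsilon\min\{1,\varepsilon K\}^qF^*.\tag{6}$$

**Step 2: Bound the unserved weight at one level.** Work on $\mathcal E_\delta$. Let $L_\delta=\{k:u_k^*<8N\delta\}$, and let $z$ be $x_S^*/N$ capped coordinatewise at $\varepsilon$. The cap either is inactive or equals $2\delta$. Hence $u_k(z)\ge2\delta$ for all $k\notin L_\delta\cup D$.

The pair $(z,0)$ has value at most $w(L_\delta)+w(D)$ in the first program (4). The pair $(z,\mathbf 1_D)$ has value at most $w(L_\delta)$ in the second. Each $k\in R$ contributes at least $w_k/2$ to the first optimum. Each other dimension left unserved by both fits contributes at least $w_k/4$ to the second. Consequently,
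$$|R|\le64\varepsilon d,\qquad w(R)\le2w(L_\delta)+2w(D),$$
and the unserved dimensions outside $R$ have weight at most $4w(L_\delta)$.

Let $Q_\delta$ be the set of dimensions served by none of this level's vectors. We show that
$$\delta^{-q}w(Q_\delta)\lesssim\delta^{-q}w(L_\delta)+\psi_\delta F^*,\tag{7}$$
where $\psi_\delta=\varepsilon\delta^{-q}$ at levels without completion, and
$$\psi_\delta=N^q+\alpha^q\zeta^\gamma,\qquad \gamma=\frac{q(q-1)}{2q+2},$$
at levels with completion.

Without completion, (7) follows from (6). It is also immediate when $w(D)\le w(L_\delta)$. In the remaining case $\varepsilon=2\delta$, and
$$|R|\lesssim\delta d,\qquad w(R)\lesssim\delta\min\{1,\delta K\}^qF^*.$$

If $\delta\ge\delta_0$, then (5) gives $A=\delta^{-q}w(R)\lesssim\alpha^{q+1}\zeta^{q-1}F^*$. By Lemma 5,
$$\delta^{-q}w(Q_\delta\cap R)\le\Lambda\lesssim(1+\alpha^q\zeta^\gamma)F^*.$$

If $\delta<\delta_0$, then (5) and $\rho\le2q+1$ give
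$$|R|^qw(R)\lesssim\delta^{2q+1}d^qK^qF^*\le(\zeta\alpha)^\rho K^qF^*.$$
The hypothesis of Lemma 6 therefore holds. After scaling by $\beta$,
$$\delta^{-q}w(Q_\delta\cap R)\lesssim\beta^{-q}(1+\zeta\alpha)^qF^*\lesssim(N^q+\alpha^q\zeta^{q/2})F^*.$$
Since $\gamma\le q/2$, this proves (7).

**Step 3: Combine the levels.** Call $k$ *bad* at level $\delta$ if $\Pr[k\notin Q_\delta]<1/4$. A bad dimension satisfies $\Pr[\mathcal E_\delta\text{ and }k\in Q_\delta]>1/4$. The right side of (7) is deterministic, so taking expectations on $\mathcal E_\delta$ shows that (7) also holds for the set of bad dimensions.

There are three possibilities for a dimension $k$.

- If $k$ is bad at no level, then $\bar u_k\ge K/8\ge u_k^*/8$.
- If its smallest bad level $\delta$ is the lowest level, the set-aside gives $\bar u_k\ge\min\{u_k^*,\delta\}$.
- If its smallest bad level $\delta$ is any other level, then level $\delta/2$ gives $\bar u_k\ge\delta/8$.

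It follows that
$$\sum_kw_k\bar u_k^{-q}\lesssim F^*+\sum_\delta\delta^{-q}w(L_\delta)+F^*\sum_\delta\psi_\delta.$$
The middle term equals $\sum_kw_k\sum_{\delta>u_k^*/(8N)}\delta^{-q}$, which is $\lesssim N^qF^*$.

The sum $\sum_\delta\psi_\delta$ is $\lesssim1$ for $q<1$ and $\lesssim N$ for $q=1$. In both cases the total is $\lesssim N^qF^*$. For $q>1$, the levels above $1/16$ contribute $\lesssim1$ to this sum, and the others contribute $\lesssim N^{q+1}+\alpha^q$. Since $\alpha$ is a positive power of $d$, the total is $\lesssim\alpha^qF^*$. ∎

## 6. Conclusion

Together with the results of Hu et al. (2025), our bounds determine the max-min ratio in all four information settings. It is of order $d^{-1}$ with neither advice nor random order, $d^{-1/2}$ with advice, $d^{-1/3}$ with random order, and $d^{-1/4}$ with both. Random order also removes the polynomial loss for every mean between the harmonic and geometric means.

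Two questions remain. First, for $-1\le p<0$ we place the random-order ratio only between $\Omega(1/\log d)$ and a constant. Second, our guarantees average over the order and concentrate selections near the end of the horizon. It would be useful to know how much survives when the order is only approximately uniform or the horizon is uncertain.

---

# Electronic Companion

## EC.1. Impossibility Results

We may assume that $d$ is large, since every ratio is at most one. The construction extends the hidden-group instances of Hu et al. (2025). We split their complement candidate into many pieces and add enough singletons to conceal what the advice would otherwise reveal.

### EC.1.1. A family of hard instances

Fix positive integers $v,m,a,b,h,K,\lambda,\lambda'$, and set all $c_k=1$. The *core* dimensions form $am^v+b$ groups of size $h$. Choose $b$ *hidden* groups uniformly at random. Distribute the other groups uniformly at random among cells indexed by $[m]^v$, with exactly $a$ groups in each cell. The candidates are as follows.

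- Each group has $v$ *specialists*, with value $1$ on its dimensions.
- Each layer $\ell\in[v]$ has $m$ *generalists*. Generalist $j$ has value $\lambda$ on all groups whose cell has $\ell$th coordinate $j$.
- With advice, each core dimension also has $M$ *singletons* of value $1/\lambda'$, and each hidden dimension has $v\lambda\lambda'$ extra copies of its singleton.

All other core values are zero. Any remaining dimensions are dummies on which every candidate has value $1$. With advice, each core dimension has total $v+v\lambda+M/\lambda'$. Thus neither $n$ nor the advice depends on the random assignment.

**Lemma EC.1.** *For sufficiently large $M$ and every random-order policy, some assignment makes the average expected utility of the hidden dimensions at most*
$$\frac Ka+\frac{v^2}m+\frac K{bh\lambda'}.$$
*Without advice, the last term is absent.*

*Proof.* Regard the policy as a rule on timed histories that never selects more than $K$ candidates. First consider an auxiliary experiment in which the extra singletons are withheld, while the policy receives the same $n$ and advice. Condition on all arrival times and on the policy's random choices. The history then reveals the assignment only through the profiles of the generalists seen so far.

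Let $\mathcal A$ be the set of groups that these generalists do not cover. The conditional law of the assignment is invariant under permutations of $\mathcal A$. Hence each group is hidden with conditional probability at most $b/|\mathcal A|$. Until some layer has arrived completely, $\mathcal A$ contains an entire cell, so this probability is at most $b/a$. The policy therefore selects at most $Kb/a$ hidden specialists in expectation during that period.

Now average over the arrival times. A given specialist arrives after some layer is complete with probability at most $v/(m+1)$. The expected number of hidden specialists selected is thus at most
$$\frac{Kb}a+\frac{bv^2}{m+1}.$$

Restore the extra singletons and fix $\eta>0$. Given the assignment, the two experiments differ before time $1-\eta$ only in the singleton counts of the $bh$ hidden dimensions. Each count has law $\mathrm{Bin}(M,1-\eta)$ in one experiment and $\mathrm{Bin}(M+v\lambda\lambda',1-\eta)$ in the other. Given the counts, the times have the same law. The total variation distance between these histories therefore tends to zero as $M\to\infty$.

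Only $bv\eta$ hidden specialists arrive after time $1-\eta$ in expectation. Choose $\eta$ small and then $M$ large, independently of the policy. The expected number of hidden specialists selected in the real experiment is then at most $Kb/a+bv^2/m$.

Each such specialist adds $1/b$ to the average hidden utility. Each of the at most $K$ selected singletons adds at most $1/(bh\lambda')$, and no other candidate contributes. Averaging over assignments proves the lemma. ∎

### EC.1.2. Proof of Theorem 1

Take $\lambda=\lambda'=1$, $a=m^2$, $b=m$, and $K=2vm$. Let $h=1$ without advice and $h=m$ with advice. Selecting all generalists and all hidden specialists shows that $\mathrm{OPT}\ge v$. Lemma EC.1 bounds the policy's value by $(v^2+4v)/m$.

There are at most $2hm^{v+2}$ core dimensions. We may therefore take $m=\lfloor(d/2)^{1/(v+2)}\rfloor$ without advice and $m=\lfloor(d/2)^{1/(v+3)}\rfloor$ with advice. ∎

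### EC.1.3. Proof of Theorem 4

For every nonempty $\mathcal H\subseteq[d]$, Jensen's inequality gives
$$M_{-q}(U)\le\Big(\frac d{|\mathcal H|}\Big)^{1/q}\frac1{|\mathcal H|}\sum_{k\in\mathcal H}U_k.\tag{EC.1}$$

*Random order.* Let $q>1$. Take $v=\lambda=\lambda'=1$, $a=m^2$, $K=2m$, and $b=\lfloor m^{(q+3)/(q+1)}\rfloor$, so that $m\le b\le m^2$. Let $h=1$ without advice and $h=\lceil m^2/b\rceil$ with advice. Choose the largest $m$ for which the core has at most $d$ dimensions. Then $d\asymp hm^3$.

Select all generalists and give mass $m/b$ to each hidden specialist. Hidden dimensions receive $m/b$, and all others receive at least one. Hence
$$\mathrm{OPT}^{-q}\le1+\frac{bh}d\Big(\frac bm\Big)^q\le1+\frac{b^{q+1}}{m^{q+3}}\le2.$$

Lemma EC.1 bounds the average hidden utility by $5/m$. By (EC.1), the policy's value is
$$\lesssim(m^3/b)^{1/q}/m\asymp m^{-(q-1)/(q+1)}.$$
Without advice, $d\asymp m^3$. With advice, $d\asymp m^{(4q+2)/(q+1)}$. Substitution gives both bounds.

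*Adversarial order without advice.* Let $K=1$, all $c_k=1$, and $b=\lfloor d^{1/(q+1)}\rfloor$. Present one singleton per dimension. Let $\mathcal H$ contain the $b$ dimensions whose singletons the policy is least likely to select. End with one candidate who has exactly the attributes outside $\mathcal H$.

The average utility on $\mathcal H$ is at most $1/d$, so (EC.1) bounds the policy's value by $O_q(d^{-q/(q+1)})$. Giving mass $1/2$ to the last candidate and $1/(2b)$ to each singleton in $\mathcal H$ shows that $\mathrm{OPT}^{-q}\le2^{q+1}$. ∎

## EC.2. Proof of Theorem 3

*Positive guarantee.* By Theorem 2, it remains to obtain $\Omega(d^{-1/2})$ for arbitrary nonnegative attributes without advice. Let $\varepsilon$ be the largest power of two not exceeding $1/(8\sqrt d)$, and put $S=S_\varepsilon$. Maximize $\Gamma\ge0$ subject to
$$x\in[0,1]^S,\qquad |x|\le K,\qquad \sum_k\big(\Gamma-c_ku_k(x)\big)^+\le4\varepsilon d\,\Gamma.$$
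The maximum is finite because $4\varepsilon<1$. The set $R=\{k:c_ku_k(x)<\Gamma/2\}$ has at most $8\varepsilon d$ members.

For $k\in R$, let $x^k$ indicate the $K$ best candidates in $S$ for dimension $k$, or all of $S$ if $|S|<K$. Recall $\varepsilon$ times the coordinatewise maximum of $x$ and these vectors. The budget is at most $\varepsilon(1+8\varepsilon d)K\le K$.

For every $k$,
$$\big(\mathrm{OPT}-c_ku_k(x_S^*)\big)^+\le\mathrm{OPT}\,\big(1-u_k(x_S^*)/u_k^*\big),$$
and the right side has mean $\varepsilon\,\mathrm{OPT}$. By Markov's inequality, $\Gamma\ge\mathrm{OPT}$ with probability at least $3/4$.

For a fixed $k$, also $u_k(x_S^*)\ge u_k^*/2$ with probability at least $1-2\varepsilon\ge3/4$. Suppose both events occur. If $k\notin R$, then $c_ku_k(x)\ge\mathrm{OPT}/2$. If $k\in R$, then $c_ku_k(x^k)\ge c_ku_k(x_S^*)\ge\mathrm{OPT}/2$. The expected virtual utility of $k$ is thus at least $\varepsilon\,\mathrm{OPT}/4$, and Lemma 1 applies.

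*Impossibility result.* Round $\kappa$ down to a power of two. In Section EC.1.1, take $v=1$, $b=m/\lambda$, $a=m^2/\lambda$, and $K=2b$. Choose $m,\lambda,\lambda'$ as powers of two in the following way.

- Without advice, let $m$ be largest subject to $m\le\min\{(\kappa d/2)^{1/3},(d/2)^{1/2}\}$. Set $\lambda=\min\{\kappa,m\}$ and $h=\lambda'=1$.
- With advice, let $m$ be largest subject to $m\le\min\{(\kappa d/2)^{1/4},(d/2)^{1/2}\}$. Choose $\lambda,\lambda'\in[1,m]$ with $\lambda\lambda'=\min\{\kappa,m^2\}$, and set $h=m/\lambda'$.

In both cases the core has at most $2hm^3/\lambda\le d$ dimensions. Giving mass $1/\lambda$ to each generalist and mass one to each hidden specialist shows that $\mathrm{OPT}\ge1$. Lemma EC.1 bounds the policy's value by $5/m$. Multiplying all attributes by $\lambda'$ places them in $\{0\}\cup[1,\kappa]$ without changing the ratio. ∎

## EC.3. Proof of Proposition 1

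Dimensions with $\phi_k=0$ do not affect the ratio, so discard them. Let $S=S_{1/2}$. Among feasible vectors supported on $S$, choose $x$ to maximize the $p$-mean over the dimensions with $\phi_k(S)>0$. Recall $x/2$.

Write $Y_k=c_ku_k(x)$, $\bar Y_k=\mathbb EY_k$, $Z_k=c_ku_k(x_S^*)$, and $U_k^*=c_ku_k^*$. For $p<1$, optimality forces $Y_k>0$ whenever $\phi_k(S)>0$. For $p=1$, read all zeroth powers as one. The first-order condition gives
$$\sum_{k:\,\phi_k(S)>0}Z_kY_k^{p-1}\le\sum_{k:\,\phi_k(S)>0}Y_k^p.$$

If $U_k^*>0$, then $2Z_k/U_k^*$ is a probability density bounded by two. The function $y\mapsto y^{p-1}$ is convex and nonincreasing, so Jensen's inequality under this density yields
$$\mathbb E[Z_kY_k^{p-1}]\ge\frac{U_k^*}2(2\bar Y_k)^{p-1}\ge\frac14U_k^*\bar Y_k^{p-1}.$$
Taking expectations in the first-order condition and using concavity of $y^p$, we obtain $\sum_kU_k^*\bar Y_k^{p-1}\le4\sum_k\bar Y_k^p$.

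Since $M_p$ is concave and homogeneous of degree one,
$$M_p(U^*)\le\nabla M_p(\bar Y)\cdot U^*=M_p(\bar Y)\,\frac{\sum_kU_k^*\bar Y_k^{p-1}}{\sum_k\bar Y_k^p}\le4M_p(\bar Y).$$
Halving $x$ and applying Lemma 1 lose a further factor of $32$. ∎
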